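# The Spectral Flow of the Odd Signature Operator and Simplicial Linking Forms

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $A_0$ and $A_1$ be flat unitary connections on a Hermitian bundle $E$ of rank $N$ over a closed oriented manifold $M$ of dimension $n=2\ell-1$, and join them by a path $A_t$. Is there a finite formula for the spectral flow of the odd signature operators $D_{A_t}$? When the path is analytic and every $A_t$ is flat, Kirk and Klassen [KK] find the contribution of each crossing from higher Massey products. We give a closed formula, in terms of the cup product on a triangulation, which requires neither analyticity nor flatness along the path.

Let $K$ be a triangulation of $M$, and give its $E$-valued cochains their standard inner product. The parallel transports of a connection $A$ along the edges determine a coboundary operator $\delta$. They also determine a Hermitian matrix $S$, which represents the symmetrized cup product evaluated on $[M]$. Put
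$$z_K(A)=\frac{\det(\delta+\delta^*+iS)}{\det(\delta+\delta^*-iS)},$$
both matrices being regarded as maps from even to odd cochains.

If $A$ is flat, the coboundaries of degree $\ell$ carry the Hermitian linking form $(\delta u,\delta v)\mapsto\langle S\delta u,v\rangle$. Let $\kappa_1,\kappa_2,\ldots$ be its eigenvalues, and put
$$\eta_K(A)=\frac2\pi\sum_j\arctan\kappa_j,\qquad b(A)=\sum_k\dim H^{2k}(M;E)_A,\qquad \xi_K=\frac{\eta_K+b}{2}.$$
Our main result, Theorem 4.1, is the formula
$$\operatorname{SF}(D_{A_t})=\xi_K(A_1)-\xi_K(A_0)-\frac1{2\pi}\Big[\arg z_K(A_t)\Big]_{t=0}^{t=1}.$$
For a continuous path of flat connections it holds on *every* smooth triangulation. For an arbitrary path with flat ends it holds on shape-regular triangulations of mesh $h$ as soon as $h$ and $h^2\|F_{A_t}\|_\infty$ are small. The curvature condition is sharp up to the value of the constant.

The number $\eta_K$ also computes the rho invariant of Atiyah, Patodi and Singer [APS]. With $\mathbf 1$ the trivial connection of rank one, Theorem 5.1 states that
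$$\big|\rho(A)-\eta_K(A)+N\eta_K(\mathbf 1)\big|\le CNe^{-c/h},$$
with constants independent of $A$ and $N$. The exponential rate is optimal. Since $\rho$ distinguishes homotopy equivalent lens spaces, it cannot be computed from homotopy invariants such as Massey products.

Near a given flat connection, Massey products do suffice, and no path is needed. In Theorem 6.1 we sum them to a single finite matrix, whose eigenvalues are the small eigenvalues of $D_{A+a}$ up to relative error $O(\|a\|_\infty)$, for all nearby flat connections $A+a$.

Besides [KK], the closest earlier result is that of Farber and Levine [FL]. They compute the jumps of the eta invariant along analytic flat paths by a linking form over a ring of germs, and determine $\rho$ up to a locally constant function on the representation space. Kirk and Lesch [KL] extend the resulting homotopy invariance to manifolds with boundary, which we do not treat. The lack of a general definition of these invariants that avoids analysis is noted in [BHK].

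Our method owes much to work on higher signatures. The quotient $z_K$ is the determinant of the odd-dimensional signature of Higson and Roe [HR1]. The equality of the simplicial and analytic signatures in $K$-theory is known [HR1], [LXY], and for loops our formula is a numerical form of it. The lower bound in section 1 and the rotation in section 3 adapt arguments of Hilsum and Skandalis [HS] and of [HR1]. Keswani [Ke] used winding numbers and finite propagation to prove homotopy invariance of $\rho$; see also [HR2]. Approximation by Whitney forms goes back to Dodziuk and Patodi [DP] and, for torsion, to Müller [Mü]. To our knowledge, the endpoint term $\eta_K$, the resulting formula for paths, and the convergence to $\rho$ are new.

The sections are arranged as follows.

Section 1 attaches a linking operator to a complex with a pairing and relates it to a determinant.

Section 2 defines $\delta$ and $S$ and compares cochains with forms, uniformly in the mesh.

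Section 3 constructs a path of invertible operators which exchanges the simplicial and the analytic pairings.

Section 4 deduces the spectral flow formula from this path, and section 5 deduces the formula for $\rho$.

Section 6 returns to Massey products.

## 1. The linking operator of a complex

Let $V=V^0\oplus\cdots\oplus V^n$ be a graded Hilbert space with a closed, densely defined differential $d$ of degree one. Assume that the self-adjoint operator $T=d+d^*$ has compact resolvent. Then
$$V=\mathcal B\oplus\mathcal H\oplus\mathcal B^*,\qquad \mathcal B=\operatorname{im}d,\quad\mathcal H=\ker T,\quad\mathcal B^*=\operatorname{im}d^*,$$
and $d:\mathcal B^*\to\mathcal B$ and $d^*:\mathcal B\to\mathcal B^*$ have compact inverses. An identity involving $d$ or $d^*$ is understood to hold on their domains, and includes the assertion that the bounded operators in it respect these domains.

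**Definition.** A *pairing* is a bounded self-adjoint operator $S$ with $SV^p\subset V^{n-p}$ and $Sd=d^*S$. Its *linking operator* is $\Lambda=(d^*)^{-1}S:\mathcal B\to\mathcal B$.

Thus
$$\langle\Lambda du,dv\rangle=\langle Sdu,v\rangle=\langle u,Sdv\rangle,$$
so $\Lambda$ is self-adjoint. It maps $\mathcal B^p$ to $\mathcal B^{2\ell-p}$, so its spectrum on the complement of $\mathcal B^\ell$ is symmetric. If $S$ is of trace class we put
$$\eta(S)=\tfrac2\pi\operatorname{Tr}\arctan\Lambda .$$
Only $\mathcal B^\ell$ contributes to this trace.

**Lemma 1.1.** *Let $S$ be a pairing, and suppose that bounded operators $Y$ and $k$ satisfy*
$$Yd^*=dY,\qquad 1=YS+dk+kd .$$
*Then $T\pm iS$ is invertible, and the norm of its inverse is bounded in terms of $\|S\|$, $\|Y\|$ and $\|k\|$.*

*Proof.* Let $v$ be in the domain of $T$, and put $r=(d^*+iS)v$ and $\nu=\|(T+iS)v\|$. Since $\langle Sdv,v\rangle$ is real, $\langle dv,r\rangle$ is imaginary. Hence $\nu^2=\|dv\|^2+\|r\|^2$.

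Substituting $Sv=id^*v-ir$ into $v=YSv+dkv+kdv$ gives $v=dw+e$, where
$$w=(iY+k)v,\qquad e=kdv-iYr .$$
So $\|w\|\le C\|v\|$ and $\|e\|\le C\nu$. Now
$$\|v\|^2=\langle v,e\rangle+\langle d^*v,w\rangle=\langle v,e\rangle+\langle r,w\rangle-i\langle Se,w\rangle-i\langle Sdw,w\rangle .$$
The last term is imaginary, and taking real parts gives $\|v\|\le C\nu$. Replacing $S,Y$ by $-S,-Y$ gives the same bound for the adjoint $T-iS$. ∎

**Lemma 1.2.** *Let $S_s$ be a path of pairings which is $C^1$ in trace norm, such that $H_s=T+iS_s:V^{\rm ev}\to V^{\rm odd}$ is invertible. Suppose that the compression $S_s^{\mathcal H}:\mathcal H^{\rm ev}\to\mathcal H^{\rm odd}$ has constant determinant in fixed bases. Then*
$$\operatorname{Im}\operatorname{Tr}(H_s^{-1}\dot H_s)=\frac\pi2\,\frac d{ds}\eta(S_s).$$

*Proof.* Both $H_s$ and $\dot H_s$ carry the filtration $\mathcal B\subset\mathcal B\oplus\mathcal H\subset V$ into the filtration $\mathcal B^*\subset\mathcal B^*\oplus\mathcal H\subset V$. For $v\in\mathcal B^*$ in the domain of $d$,
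$$\langle Sv,du\rangle=\langle v,d^*\Lambda du\rangle=\langle\Lambda dv,du\rangle,$$
so the $\mathcal B$-component of $Sv$ is $\Lambda dv$. The three diagonal blocks of $H_s$ are therefore
$$d^*(1+i\Lambda_s)\ \text{ on }\mathcal B^{\rm ev},\qquad iS_s^{\mathcal H},\qquad (1+i\Lambda_s)d\ \text{ with values in }\mathcal B^{\rm odd}.$$
The outer two are invertible, hence so is the middle one.

The trace of $H_s^{-1}\dot H_s$ is the sum of the traces of its diagonal blocks. The middle block contributes zero by hypothesis. The outer blocks together contribute $\operatorname{Tr}_{\mathcal B}\big(i(1+i\Lambda_s)^{-1}\dot\Lambda_s\big)$. The imaginary part of this is
$$\operatorname{Tr}\big((1+\Lambda_s^2)^{-1}\dot\Lambda_s\big)=\frac d{ds}\operatorname{Tr}\arctan\Lambda_s .\qquad∎$$

**Lemma 1.3.** *Let $\mu$ be a pairing with $\mu^2=1$ and $\mu d\mu=d^*$. Let $D=\mu T$ on $V^{\rm ev}$, and let $f$ be a bounded even real function. The eigenvalues of the linking operator of $\mu f(T)$ are the numbers $f(\lambda)/\lambda$, where $\lambda$ runs over the nonzero eigenvalues of $D$.*

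*Proof.* Let $\mathcal D$ be the restriction of $d\mu=\mu d^*$ to $\mathcal B$. Then $\mathcal D^2=T^2$ on $\mathcal B$ and $d^*\mathcal D^{-1}=\mu$, so the linking operator is $f(\mathcal D)\mathcal D^{-1}$. On $\mathcal B^{\rm ev}$ we have $D=\mathcal D$. On the even part of $\mathcal B^*$ we have $D=\mu d$, which is conjugate by $\mu$ to $\mathcal D$ on $\mathcal B^{\rm odd}$. ∎

## 2. Cochains twisted by a connection

From now on $M$ carries a Riemannian metric, and $V$ is the space of $L^2$ forms with values in $E$. Connections are smooth and unitary. Put $\gamma_p=i^\ell(-1)^{p(p+1)/2}$, and let $\mu=\gamma_p*$ on $p$-forms. As in [KK, section 5], $\mu$ is a self-adjoint involution with $\mu d_A\mu=d_A^*$. The odd signature operator is
$$D_A=\mu T_A\ \text{ on }V^{\rm ev},\qquad T_A=d_A+d_A^* .$$
For a $p$-form $u$ we have $\langle\mu u,v\rangle=\gamma_p\int_Mu\cdot v$, where the dot combines the wedge product with the Hermitian metric of $E$.

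**Definition.** Let $0<h\le1$. A smooth triangulation $K$ is *$(h,L)$-regular* if each $n$-simplex is parametrized by the regular Euclidean simplex of side $h$, through a map whose differential and inverse differential have norm at most $L$.

Every smooth triangulation is $(1,L)$-regular for some $L$. Its $m$-fold edgewise subdivisions contain only finitely many shapes of simplex, so they are $(1/m,L')$-regular with $L'$ independent of $m$.

Order the vertices of $K$, and let $x_\sigma$ be the first vertex of a simplex $\sigma$. The space of $p$-cochains is the orthogonal sum $\mathcal C^p=\bigoplus_{\dim\sigma=p}E_{x_\sigma}$. For $\sigma\subset\tau$, let $P_{\tau\sigma}:E_{x_\sigma}\to E_{x_\tau}$ be parallel transport along the edge joining the two vertices, or the identity if they coincide. Define
$$(\delta u)(\tau)=\sum_\sigma[\tau:\sigma]\,P_{\tau\sigma}u(\sigma).$$
For $u\in\mathcal C^p$ and $v\in\mathcal C^{n-p}$, define
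$$\langle Su,v\rangle=\gamma_p\sum_{\dim\tau=n}\ \sum_{\sigma,\sigma'\subset\tau}\Big(\int_\tau w_\sigma\wedge w_{\sigma'}\Big)\big\langle P_{\tau\sigma}u(\sigma),P_{\tau\sigma'}v(\sigma')\big\rangle .$$
Here $w_\sigma$ is the Whitney form of $\sigma$. The integral equals $\pm p!(n-p)!/(n+1)!$ if $\sigma$ and $\sigma'$ share exactly one vertex, and is zero otherwise [Wi]. It is the coefficient in the usual cup product, averaged over the orderings of the vertices of $\tau$. In particular $\delta$ and $S$ do not involve the metric of $M$. This completes the definition of $z_K$, $\eta_K$ and $\xi_K$.

**Conventions.** In sections 2–5, the letters $C$ and $c$ denote positive constants depending only on the Riemannian manifold $M$ and on $L$. Unless otherwise stated, we multiply all lengths on $M$ by $1/h$. This multiplies $D_A$ by $h$, and does not affect spectral flow or $\rho$. Simplices now have size comparable to $1$. A ball of bounded radius meets boundedly many of them, and $\dim\mathcal C\le CNh^{-n}$.

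Define the Whitney map $W:\mathcal C\to V$ on each $n$-simplex $\tau$ by
$$Wu=\sum_{\sigma\subset\tau}w_\sigma\otimes P_{\tau\sigma}u(\sigma),$$
where vectors in $E_{x_\tau}$ are extended over $\tau$ by parallel transport along the segments issuing from $x_\tau$. Then $\|W\|\le C$ and
$$S=W^*\mu W .$$
If $A$ is flat, then $(\mathcal C,\delta)$ is the usual twisted cochain complex and $d_AW=W\delta$. In that case $S$ is a pairing, and $\eta(S)=\eta_K(A)$.

**Lemma 2.1.** *Let $A$ be flat and write $d=d_A$. There are a cochain map $R':V\to\mathcal C$ and operators $k_V$, $k_{\mathcal C}$, all of norm at most $C$, such that*
$$1-WR'=dk_V+k_Vd,\qquad 1-R'W=\delta k_{\mathcal C}+k_{\mathcal C}\delta .$$

*Proof.* Fix vector fields $X_1,\ldots,X_q$ which span every tangent space, and a smooth probability density $\beta$ supported in a small fixed ball about $0\in\mathbb R^q$. Let $g_{y,t}$ be the flow of $X_y=h\sum y_jX_j$. Pull back $E$-valued forms using parallel transport along the flow lines, and put
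$$\Psi=\int g_{y,1}^*\,\beta(y)\,dy,\qquad k_0=-\int\!\!\int_0^1g_{y,t}^*\,\iota_{X_y}\,dt\,\beta(y)\,dy .$$
Then $\Psi$ is a cochain map, and Cartan's formula gives $1-\Psi=dk_0+k_0d$. In the rescaled metric the fields $X_y$ are uniformly bounded and the flows are uniformly bi-Lipschitz, so $\|k_0\|\le C$. The maps $y\mapsto g_{y,1}(x)$ are submersions, uniformly in $x$ and $h$. Hence $\Psi v$ is smooth and
$$|\Psi v(x)|\le C\|v\|_{L^2(B(x,C))}.\tag{2.1}$$
Let $R$ be integration over simplices, and put $R'=R\Psi$. By (2.1), $\|R'\|\le C$.

Dupont [Du] constructs an operator $k_1$ on compatible piecewise smooth forms such that $1-WR=dk_1+k_1d$. On each simplex it is a fixed finite sum of composites of radial Poincaré operators and multiplications by Whitney forms, and it commutes with restriction to faces. It therefore applies to flat coefficients and satisfies $\sup_\tau|k_1v|\le C\sup_\tau|v|$. By (2.1), $\|k_1\Psi\|\le C$. The first identity holds with $k_V=k_0+k_1\Psi$, for smooth forms and then by continuity on the domain of $d$.

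The form $Wu$ and its differential are bounded, so $Wu$ is a flat form in Whitney's sense. Such a form can be integrated over Lipschitz chains, Stokes' theorem holds, and the integral is bounded by the mass of the chain times the supremum of the form near it [Wh, Chapters IX and X]. Define $(k_{\mathcal C}u)(\sigma)$ to be minus the $\beta$-average of the integrals of $Wu$ over the prisms
$$[0,1]\times\sigma\to M,\qquad(t,x)\mapsto g_{y,t}(x).$$
These prisms have bounded mass and diameter, so $\|k_{\mathcal C}\|\le C$. Stokes' theorem and $RW=1$ give the second identity. ∎

## 3. A path of invertible operators

Fix once and for all an even real Schwartz function $\phi$ with $\phi(0)=1$ and with $\hat\phi$ supported in $[-1,1]$. For any connection $A$, put $\Phi=\phi(T_A)$. This is a smoothing operator which commutes with $\mu$ and preserves parity. On $\mathcal V=V\oplus\mathcal C$ define
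$$\mathcal T=T_A\oplus(\delta+\delta^*),\qquad f=\Phi\oplus W:\mathcal V\to V\oplus V .$$
For $0\le s\le\pi$ define
$$J_s=\begin{pmatrix}\cos s&\sin s\\ \sin s&-\cos s\end{pmatrix}\otimes\mu,\qquad\mathcal S_s=f^*J_sf,\qquad H_s(A)=\mathcal T+i\mathcal S_s:\mathcal V^{\rm ev}\to\mathcal V^{\rm odd}.$$
The operators $\mathcal S_s$ are of trace class, and
$$\mathcal S_0=\mu\Phi^2\oplus(-S),\qquad\mathcal S_\pi=-\mathcal S_0 .\tag{3.1}$$

**Proposition 3.1.** *If $A$ is flat, then $H_s(A)$ is invertible and $\|H_s(A)^{-1}\|\le C$.*

*Proof.* Write $d$ for the differential of each complex which occurs. We have $1-\Phi=dk+kd$ with $k=d^*\psi(T_A)$ and $\psi(x)=(1-\phi(x))/x^2$. This $k$ has norm at most $C$, because $x\psi(x)$ is bounded. Together with Lemma 2.1, this shows that the cochain map $f'=1\oplus R'$ satisfies
$$1-ff'=dk_2+k_2d,\qquad1-f'f=dk_3+k_3d,$$
where all the bounded operators have norm at most $C$.

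The operator $J_s$ is a self-adjoint involution with $J_sdJ_s=d^*$, so $\mathcal S_s$ is a pairing. Put $Y=f'J_sf'^*$ and $k_4=J_sk_2^*J_s$. Then $Yd^*=dY$, and
$$Y\mathcal S_s=f'J_s(ff')^*J_sf=f'(1-dk_4-k_4d)f .$$
Lemma 1.1 applies with $k=k_3+f'k_4f$. ∎

To pass to connections which are not flat, we use two locality properties of $H_s$. We regard the value $u(\sigma)$ of a cochain as located at $x_\sigma$, so that functions on $M$ act on $\mathcal V$ by multiplication.

First, the wave operator $e^{iyT_A}$ propagates at unit speed [Ch], and
$$\Phi=\frac1{2\pi}\int_{-1}^1\hat\phi(y)e^{iyT_A}\,dy .$$
Hence there is a constant $r_1\le C$ such that $H_s(A)v$ is supported within distance $r_1$ of the support of $v$, and depends only on $A$ in that neighborhood.

Second, if $\psi$ is a real Lipschitz function with $\|d\psi\|_\infty\le1$, then
$$\|e^\psi H_se^{-\psi}-H_s\|\le C\|d\psi\|_\infty,\qquad\|[H_s,\psi]\|\le C\|d\psi\|_\infty .\tag{3.2}$$
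It is enough to check this for each constituent of $H_s$. For $T_A$ it is immediate, and for $\Phi$ it then follows from Duhamel's formula. The operators $\delta$, $W$ and their adjoints have boundedly many nonzero blocks in each row and column, and each block joins points at distance at most $C$. This gives (3.2) for them as well.

Write $\mathbf 1_N$ for the trivial connection of rank $N$.

**Proposition 3.2.** *There is $\varepsilon>0$, depending only on $M$ and $L$, such that $H_s(A)$ is invertible whenever $h\le\varepsilon$ and $h^2\|F_A\|_\infty\le\varepsilon$. Here the curvature is measured in operator norm, using the original metric.*

*Proof.* Let $r\ge r_1$ be a radius to be chosen, and let $h$ be small enough that balls of radius $3r$ are nearly Euclidean. Choose smooth functions $\chi_j$, supported in balls $B_j$ of radius $r$, such that $\sum\chi_j^2=1$, $|d\chi_j|\le C/r$, and the balls $2B_j$ overlap with multiplicity at most $C$. These constants do not depend on $r$.

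In the rescaled metric $|F_A|\le\varepsilon$. In a radial gauge on $3B_j$ we therefore have $A=\mathbf 1_N+a$ with $|a|\le Cr\varepsilon$. Parallel transports along paths of bounded length are then within $Cr\varepsilon$ of the identity. Applying Duhamel's formula to $\Phi$, we obtain
$$\|(H_s(A)-H_s(\mathbf 1_N))\chi_jv\|\le Cr\varepsilon\|\chi_jv\| .$$
Proposition 3.1 for $\mathbf 1_N$ and (3.2) now give
$$\|\chi_jv\|\le C\|\chi_jH_s(A)v\|+Cr^{-1}\big\|v|_{2B_j}\big\|+Cr\varepsilon\|\chi_jv\| .$$
Squaring and summing over $j$ yields
$$\|v\|\le C\|H_s(A)v\|+C(r^{-1}+r\varepsilon)\|v\| .$$
Choose $r$ large and then $\varepsilon$ small. Then $H_s(A)$ is bounded below. The same argument applies to its adjoint. ∎

## 4. The spectral flow

In counting spectral flow, we assign $+1$ to an eigenvalue which passes from $(-\infty,0)$ to $[0,\infty)$. Let $\varepsilon$ be the constant of Proposition 3.2.

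**Theorem 4.1.** *Let $A_t$, $0\le t\le1$, be a path of unitary connections, continuous in the supremum norm, with $A_0$ and $A_1$ flat. Let $K$ be a smooth triangulation. Assume either that*

*(a) every $A_t$ is flat, or that*

*(b) $K$ is $(h,L)$-regular, $h\le\varepsilon$, and $h^2\|F_{A_t}\|_\infty\le\varepsilon$ for all $t$.*

*Then $z_K(A_t)$ is defined and nonzero for all $t$, and*
$$\operatorname{SF}(D_{A_t})=\xi_K(A_1)-\xi_K(A_0)-\frac1{2\pi}\Big[\arg z_K(A_t)\Big]_{t=0}^{t=1},$$
*where the bracket is the change in a continuous branch of the argument.*

Any path which is continuous in $C^1$ satisfies (b) on all sufficiently fine edgewise subdivisions of a given triangulation.

For the proof we need analytic counterparts of $\eta_K$ and $\xi_K$. Put
$$g(x)=\tfrac2\pi\arctan\big(\phi(x)^2/x\big)\quad(x\neq0),\qquad g(0)=0,$$
and, with $D_A$ taken in the rescaled metric,
$$\eta_h(A)=\operatorname{Tr}g(D_A),\qquad\xi_h(A)=\tfrac12\big(\eta_h(A)+\dim\ker D_A\big).$$
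Whenever all the operators $H_s(A)$ are invertible, put
$$\omega(A)=\frac1\pi\int_0^\pi\operatorname{Im}\operatorname{Tr}\big(H_s(A)^{-1}\dot H_s(A)\big)\,ds .$$

**Lemma 4.2.** *If $A$ is flat, then $\omega(A)=\eta_K(A)-\eta_h(A)$.*

*Proof.* The form $\langle J_s\,\cdot\,,\cdot\rangle$ on closed forms depends only on cohomology classes. So the compression of $\mathcal S_s$ to the harmonic space of $\mathcal V$ is $f_{\mathcal H}^*J_sf_{\mathcal H}$, where $f_{\mathcal H}$ is the isomorphism induced by $f$ on cohomology. Its determinant is constant, because the $2\times2$ matrix in $J_s$ has determinant $-1$ for all $s$.

By Lemma 1.2 and (3.1),
$$\omega(A)=\tfrac12\big(\eta(\mathcal S_\pi)-\eta(\mathcal S_0)\big)=\eta(S)-\eta(\mu\Phi^2).$$
The first term is $\eta_K(A)$. The second is $\eta_h(A)$ by Lemma 1.3. ∎

*Proof of Theorem 4.1.* In case (a), regard $K$ as $(1,L)$-regular. By Proposition 3.1 or 3.2, all the operators $H_s(A_t)$ are invertible. Taking $s=0$ and $s=\pi$ shows that $z_K(A_t)$ is defined and nonzero.

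We check that $\omega(A_t)$ is continuous in $t$. The operator $T_{A_t}$ is a norm-continuous bounded perturbation of $T_{A_0}$, so its resolvent is continuous in the Schatten class of order $n+1$. Write
$$\Phi=(T_{A_t}+i)^{-n-1}\phi_1(T_{A_t}),$$
with $\phi_1$ a Schwartz function. This shows that $\Phi$ is continuous in trace norm. The finite rank operators $\delta$ and $W$ are continuous as well. Hence $H_s^{-1}$ is continuous in norm and $\dot H_s$ is continuous in trace norm, as required.

On even forms, $T_A\pm i\mu\Phi^2=\mu\big(D_A\pm i\phi(D_A)^2\big)$. Put
$$z(A)=\prod_{\lambda\in\operatorname{Spec}D_A}\frac{\lambda+i\phi(\lambda)^2}{\lambda-i\phi(\lambda)^2}=e^{2\pi i\xi_h(A)} .$$
Liouville's formula for Fredholm determinants and (3.1) give
$$\exp\int_0^\pi\operatorname{Tr}(H_s^{-1}\dot H_s)\,ds=\det(H_0^{-1}H_\pi)=\frac{z_K(A)}{z(A)} .$$
By the continuity of $\omega$, it follows that
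$$\big[\arg z_K(A_t)\big]_0^1-\big[\arg z(A_t)\big]_0^1=\pi\big[\omega(A_t)\big]_0^1 .\tag{4.1}$$

The contribution of an eigenvalue $\lambda$ to $\xi_h$ is continuous in $\lambda$, except for a jump of $+1$ as $\lambda$ passes from $(-\infty,0)$ to $[0,\infty)$. The series defining $\xi_h(A_t)$ converges uniformly in $t$. So $\xi_h(A_t)$ minus the spectral flow over $[0,t]$ is a continuous branch of $\frac1{2\pi}\arg z(A_t)$. Thus
$$\operatorname{SF}(D_{A_t})=\big[\xi_h(A_t)\big]_0^1-\frac1{2\pi}\big[\arg z(A_t)\big]_0^1 .\tag{4.2}$$
At the two ends, $\dim\ker D_A=b(A)$, so Lemma 4.2 gives $\xi_h+\frac12\omega=\xi_K$. Substituting (4.1) into (4.2) proves the theorem. ∎

**Note.** The curvature condition in (b) cannot be relaxed beyond a change in the constant. Let $\ell\ge2$ and $N=\ell$. Choose $\gamma:M\to U(N)$ equal to $1$ outside a ball of radius comparable to $h$ in the interior of one simplex, and representing on that ball a generator of $\pi_{2\ell-1}U(N)$. The path $A_t=d+t\gamma^{-1}d\gamma$ has flat ends and curvature $O(h^{-2})$. Its parallel transports along edges do not depend on $t$, so the right side of the formula is zero. Its spectral flow is nonzero by the index theorem [APS, III, section 7].

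## 5. The rho invariant

For a flat connection $A$ of rank $N$, the rho invariant is $\rho(A)=\eta(D_A)-N\eta(D_{\mathbf 1})$, where $\eta$ now denotes the eta invariant of [APS].

**Theorem 5.1.** *There are constants $C,c>0$, depending only on $M$ and $L$, such that*
$$\big|\rho(A)-\eta_K(A)+N\eta_K(\mathbf 1)\big|\le CNe^{-c/h}$$
*for every $(h,L)$-regular triangulation $K$ and every flat unitary connection $A$, of any rank $N$.*

By Lemma 4.2 we have $\eta_K=\eta_h+\omega$. The theorem is therefore the sum of Lemmas 5.2 and 5.3 below.

Fix $r_0>0$ such that $10r_0$ is less than the injectivity radius of the original metric. We begin with two consequences of finite propagation speed, both stated in the original metric. A flat connection is trivial on each ball of radius $r_0$. Hence
$$\operatorname{Tr}F(D_A)=N\operatorname{Tr}F(D_{\mathbf 1})\tag{5.1}$$
for every Schwartz function $F$ with $\hat F$ supported in $[-r_0,r_0]$. Apply this to $F(x)=\phi(x/R)^2$ with $R$ large, and use Weyl's law for $D_{\mathbf 1}$. The result is
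$$\#\{\lambda\in\operatorname{Spec}D_A:|\lambda|\le R\}\le CN(1+R)^n ,\tag{5.2}$$
uniformly in $A$.

**Lemma 5.2.** $|\eta_h(A)-N\eta_h(\mathbf 1)-\rho(A)|\le CNe^{-c/h}$.

*Proof.* We use the original metric, and write
$$\operatorname{tr}_hF=\operatorname{Tr}F(hD_A)-N\operatorname{Tr}F(hD_{\mathbf 1}).$$
The expression to be estimated is then $\operatorname{tr}_hg-\rho(A)$.

Let $F$ be a fixed function which is holomorphic in a strip about the real axis and decreases there faster than any power. We claim that
$$|\operatorname{tr}_hF|\le CNe^{-c/h}\qquad(0<h\le1).\tag{5.3}$$
Every derivative of $\hat F$ decays exponentially. Cutting off $\hat F$ smoothly, we can write $F=F_1+F_2$, where $\hat F_1$ is supported in $[-r_0/h,r_0/h]$ and
$$|F_2(x)|\le Ce^{-c/h}(1+|x|)^{-n-1}.$$
Then $\operatorname{tr}_hF_1=0$ by (5.1), and $|\operatorname{tr}_hF_2|\le CNh^{-n}e^{-c/h}$ by (5.2). Decreasing $c$ gives (5.3).

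Apply (5.3) to $F_0(x)=xe^{-x^2}$. The Mellin integral for the difference of the two eta functions then converges at $0$, and
$$\rho(A)=\frac2{\sqrt\pi}\int_0^\infty\operatorname{tr}_yF_0\,\frac{dy}y .$$
The integral over $(0,h)$ is $O(Ne^{-c/h})$. The integral over $(h,\infty)$ contributes $\operatorname{tr}_hg_0$, where $g_0(x)=\operatorname{sign}x-\operatorname{erf}x$.

It remains to estimate $\operatorname{tr}_h(g-g_0)$. For real $x$,
$$g(x)-g_0(x)=\operatorname{erf}x-\frac1{\pi i}\Big(\log(\phi(x)^2+ix)-\log(\phi(x)^2-ix)\Big).$$
The function $\phi$ is entire and decreases rapidly in every strip, and $\phi(x)^2\pm ix$ has no real zero. So $g-g_0$ is holomorphic in a thin strip and decreases rapidly there. Now (5.3) completes the proof. ∎

**Lemma 5.3.** $|\omega(A)-N\omega(\mathbf 1)|\le CNe^{-c/h}$.

*Proof.* Put $H=H_s(A)$ and $H'=H_s(\mathbf 1_N)$. By Proposition 3.1, their inverses have norm at most $C$. By (5.2) and the bound on $\dim\mathcal C$, the operators $\dot H$ and $\dot H'$ have trace norm at most $CNh^{-n}$. This proves the lemma for $h$ bounded away from zero, so we may assume that $h$ is small.

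Fix a finite cover by balls $B_j$ of original radius $r_0$, and smooth functions $\chi_j$ supported in $B_j$ with $\sum\chi_j^2=1$. Then
$$\operatorname{Tr}(H^{-1}\dot H)=\sum_j\operatorname{Tr}(\chi_jH^{-1}\dot H\chi_j),$$
and likewise for $H'$. Fix $j$ and trivialize $A$ over $6B_j$. This identifies $H$ with $H'$ on sections supported in $5B_j$. In particular $\dot H\chi_j=\dot H'\chi_j$, and the image of this operator is supported in $2B_j$.

Let $e$ be the characteristic function of $2B_j$. Let $\vartheta$ be a fixed smooth cutoff, equal to $1$ on $4B_j$ and supported in $5B_j$. From $H\vartheta H'^{-1}e=e+[H',\vartheta]H'^{-1}e$ we obtain
$$H^{-1}e-\vartheta H'^{-1}e=-H^{-1}[H',\vartheta]H'^{-1}e .\tag{5.4}$$
The commutator has norm at most $C$ and annihilates sections supported in $3B_j$.

We estimate the right side by the method of Combes and Thomas [CT]. Let $\psi$ be a small fixed multiple of the rescaled distance from $2B_j$. By (3.2), $\|e^\psi H'^{-1}e^{-\psi}\|\le C$. Since $\psi=0$ on $2B_j$ and $\psi\ge c/h$ outside $3B_j$, the operator (5.4) has norm at most $Ce^{-c/h}$. Therefore
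$$\big|\operatorname{Tr}(\chi_jH^{-1}\dot H\chi_j)-\operatorname{Tr}(\chi_jH'^{-1}\dot H'\chi_j)\big|\le CNh^{-n}e^{-c/h}.$$
Sum over $j$, integrate over $s$, and use $\omega(\mathbf 1_N)=N\omega(\mathbf 1)$. ∎

**Example.** Let $M$ be a circle divided into $m$ equal edges. Represent a flat line bundle by the functions on $\mathbb R$ with $u(x+1)=e^{i\theta}u(x)$, where $0<\theta<2\pi$. Then $D_A=-i\,d/dx$ and $\rho(A)=1-\theta/\pi$.

The linking form is diagonalized by the coboundaries of the cochains $j\mapsto\zeta^j$, where $\zeta^m=e^{i\theta}$. The corresponding eigenvalue $\kappa$ satisfies
$$1+i\kappa=\frac{3-\zeta}{2(1-\zeta)},\qquad\text{so that}\qquad\prod_j(1+i\kappa_j)=\frac{3^m-e^{i\theta}}{2^m(1-e^{i\theta})}.$$
By symmetry, $\eta_K$ vanishes at $\theta=\pi$ and for the trivial connection. Hence
$$\eta_K(A)-\eta_K(\mathbf 1)=\rho(A)+\tfrac2\pi\arg\big(1-3^{-m}e^{i\theta}\big).$$
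The exponential rate in Theorem 5.1 is therefore optimal.

## 6. Massey products

We return to the original metric and fix a flat connection $A$. Constants may now depend on $A$. Write $d=d_A$, and let $\mathcal B$, $\mathcal H$, $\mathcal B^*$ refer to this differential. Let $\Pi$ be the projection onto $\mathcal H$. Let $G$ be $d^{-1}:\mathcal B\to\mathcal B^*$, extended by zero, so that $1=\Pi+dG+Gd$.

If $A+a$ is a flat unitary connection, we write $a$ also for exterior multiplication by $a$, and put $d_a=d+a$. For small $\|a\|=\|a\|_\infty$, the series
$$\delta_a=\sum_{k\ge0}(-1)^k\,\Pi a(Ga)^k:\mathcal H\to\mathcal H$$
converges. It is the series of the homological perturbation lemma [Gu]. Define
$$Q_a(x,y)=\gamma_\ell\int_M\delta_ax\cdot y\quad\text{on }\mathcal H^{\ell-1},\qquad D^a=\mu(\delta_a+\delta_a^*)\quad\text{on }\mathcal H^{\rm ev}.$$

**Theorem 6.1.** *There are $C,c,\varepsilon'>0$ with the following property. If $A+a$ is flat and $\|a\|<\varepsilon'$, then $Q_a$ and $D^a$ are Hermitian, and $D_{A+a}$ has exactly $m=b(A)$ eigenvalues $\lambda_1\le\cdots\le\lambda_m$ in $(-c,c)$. The eigenvalues $\nu_1\le\cdots\le\nu_m$ of $D^a$ satisfy*
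$$|\lambda_j-\nu_j|\le C\|a\|\,|\nu_j| .$$
*For every continuous path $A+a_t$ of such connections,*
$$\operatorname{SF}(D_{A+a_t})=\tfrac12\Big[\operatorname{sign}Q_{a_t}+b(A+a_t)\Big]_{t=0}^{t=1}.$$

*Proof.* Let $2c$ be the least modulus of a nonzero eigenvalue of $D_A$. For small $a$, the operator $D_{A+a}$ has $m$ eigenvalues of size $O(\|a\|)$, and all the others have modulus greater than $c$.

Let $I$ be the restriction of $(1+Ga)^{-1}$ to $\mathcal H$. Then $\delta_a=\Pi aI$, and $Ix-x\in\mathcal B^*$. We claim that
$$d_aI=I\delta_a .\tag{6.1}$$
The form $y=Ix$ satisfies $y=x-Gay$, so it is smooth and $Gd_ay=0$. Thus $v=d_ay$ satisfies $Gv=0$, $\Pi v=\delta_ax$ and $dv=-av$. Hence $v=\Pi v+Gdv=\delta_ax-Gav$, which is (6.1). It follows that $\delta_a^2=0$.

Put
$$\Theta=I\Pi+Gd+d_aG=1+(I-1)\Pi+aG .$$
Then $\|\Theta-1\|\le C\|a\|$, and $\Theta-1$ maps $V$ into the domain of $d$. By (6.1), $\Theta$ is an isomorphism of complexes from $(V,d+\delta_a\Pi)$ to $(V,d_a)$. In particular $(\mathcal H,\delta_a)$ computes the cohomology of $A+a$. Also, $\Theta$ maps $\delta_a\mathcal H\oplus\mathcal B$ onto $\operatorname{im}d_a$, by
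$$\Theta(\delta_ax+dw)=d_a(Ix+w),\qquad x\in\mathcal H,\ w\in\mathcal B^* .$$

Since $\mu\mathcal B^*=\mathcal B$ is orthogonal to $\mathcal H\oplus\mathcal B^*$, equation (6.1) gives
$$\langle\mu d_aIx,Iy\rangle=\langle\mu\delta_ax,y\rangle,\qquad\langle\mu d_aIx,w\rangle=0$$
for $x,y\in\mathcal H$ and $w\in\mathcal B^*$. The first identity shows that $\mu$ is a pairing on $(\mathcal H,\delta_a)$. Thus $Q_a$ and $D^a$ are Hermitian, and $\dim\ker D^a=b(A+a)$.

Let $\Lambda^a$ and $\Lambda_a$ be the linking operators of $\mu$ on $(\mathcal H,\delta_a)$ and on $(V,d_a)$ respectively. The two identities show that $\Theta$ pulls back the quadratic form of $\Lambda_a$ to that of $\Lambda^a\oplus\Lambda'$, where
$$|\langle\Lambda'dw,dw\rangle|=|\langle\mu d_aw,w\rangle|\le C\|dw\|^2 .$$
By the minimax principle, corresponding positive eigenvalues of $\Lambda_a$ and $\Lambda^a\oplus\Lambda'$ have ratio $1+O(\|a\|)$. The same holds for negative eigenvalues.

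By Lemma 1.3, the eigenvalues of $\Lambda_a$ and $\Lambda^a$ are the reciprocals of the nonzero eigenvalues of $D_{A+a}$ and $D^a$. The nonzero $\lambda_j$ and $\nu_j$ have reciprocals of modulus at least $1/(C\|a\|)$. All the remaining eigenvalues of $\Lambda_a$ and $\Lambda^a\oplus\Lambda'$ are bounded by $C$. For small $a$ the nonzero $\lambda_j$ therefore correspond to the nonzero $\nu_j$. The kernels have equal dimension, so the estimate follows.

Finally, only degree $\ell$ contributes to the signature of $\Lambda^a$, so $\operatorname{sign}D^a=\operatorname{sign}Q_a$. The number of eigenvalues of $D_{A+a}$ in $[0,c)$ is then
$$\tfrac12\big(m+b(A+a)+\operatorname{sign}Q_a\big).$$
No eigenvalue crosses $c$ along the path, so the spectral flow is the change in this number. ∎

**Note.** Suppose that $a(t)=a_1t+a_2t^2+\cdots$ is an analytic flat path, and that $x(t)$ is a series in $\mathcal H$ with $\delta_{a(t)}x(t)=vt^k+O(t^{k+1})$. By (6.1),
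$$d_{a(t)}Ix(t)=vt^k+O(t^{k+1}).$$
By [KK, Proposition 6.3 and section 7], the class of $\pm k!\,v$ is then a Massey product of $x(0)$ with $k$ copies of $a_1$. Because $\Theta$ depends analytically on $t$, the complexes $\mathcal G_k$ of [KK], for $k\ge1$, are those of the finite complex $(\mathcal H,\delta_{a(t)})$. Along such a path, Theorem 6.1 recovers the order of vanishing and the sign of each small eigenvalue, which is the information given by the main theorem of [KK].
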